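\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{claim}{\par\smallskip\noindent{\bf Claim:}}{\par\smallskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dem}[1]{\langle #1\rangle}
\newcommand{\ds}{\mathbin{\square}}
\newcommand{\DS}{\mathop{\square}\nolimits}

\title{Quantile Shares for Arbitrary Valuations:\\ The Threshold Is the Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair division of indivisible items, a share is a value that an agent should receive whatever the other agents want. The {\em $\alpha$-quantile share} is the $\alpha$-quantile of her value for a random bundle. For goods, no constant quantile above $1/e$ can be promised. For chores, and hence for general valuations, no quantile above $1/n$ can be promised to $n$ agents. We show that both barriers disappear under the customary relaxation by a bounded number of items, and we determine the threshold that replaces them. For every $\alpha<1/2$ there is a constant $c$ such that any number of agents, with arbitrary entitlements and arbitrary, not necessarily monotone, valuations, have an allocation in which each bundle reaches its owner's $\alpha$-quantile share after adding or removing at most $c$ items. The value $1/2$ is optimal: above it, order $\sqrt m$ of the $m$ items may be needed. For a small absolute constant $\alpha$, removing a single item suffices. The main tool is an auction that replaces the biased coins of a random allocation, in which an agent's budget is the Gaussian quantile of her chance of being satisfied.
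\end{abstract}

\section{Introduction}
Dividing indivisible items among agents who value them differently is a basic problem in economics and in algorithmic game theory. One way to define fairness is through a {\em share}: a value that depends only on an agent's own valuation and entitlement, and that her bundle should reach. What can be promised depends on the valuations. The items are {\em goods} if receiving more never hurts, and {\em chores} if it never helps. In general, an item may help or hurt depending on who receives it and on what else she holds. The best-known share, the maximin share \cite{Bud11}, does not survive this generality. It has no constant-factor approximation for general goods \cite{BFHN24}, for submodular chores \cite{LWZ23}, or for additive mixtures of goods and chores \cite{KMT21}.

We study {\em quantile shares}, which were introduced by Babichenko, Feldman, Holzman, and Narayan \cite{BFHN24}. An agent with entitlement $p$ compares her bundle with a random one that contains each item independently with probability $p$. Her bundle is {\em $\alpha$-fair} if it is at least as good as the random one with probability at least $\alpha$. The central question is how large $\alpha$ can be, independently of the number $n$ of agents and the number $m$ of items. A union bound gives $\alpha=1/n$. For goods with equal entitlements, the rainbow Erd\H{o}s Matching Conjecture implies that $\alpha=1/e$ is attainable \cite{BFHN24,JMR26}. Three examples limit what is possible.

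\begin{example}
\label{ex:barriers}
Consider $n$ agents with equal entitlements. (1) If there is a single chore, then someone must take it, whereas a random bundle contains it with probability $1/n$. Thus, no $\alpha>1/n$ is attainable for chores. (2) If there are $n-1$ goods, then someone gets nothing, whereas a random bundle is empty with probability about $1/e$. Thus, no constant $\alpha>1/e$ is attainable for goods. Both observations are from \cite{BFHN24}. (3) If there are many identical goods, then someone gets at most $m/n$ of them, which is roughly the median size of a random bundle.\hfill\qed
\end{example}

The first two obstacles are rounding effects: the unlucky agent would be content if one item were removed from her bundle or added to it. The usual response to such effects is to ask for fairness {\em up to $c$ items} \cite{LMMS04,Bud11,CFS17}. For which $\alpha$ is there a constant $c$ that works in every instance? To our knowledge, for chores, let alone for general valuations, no $\alpha>0$ was known to have this property. For goods, no $\alpha>1/e$ was known, even conditionally.

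We show that the threshold is $1/2$, so the third obstacle is the only real one. For every $\alpha<1/2$, there is an allocation that is $\alpha$-fair up to $c(\alpha)$ items (Theorem~\ref{thm:main}). We assume nothing about the valuations or the entitlements, and $c(\alpha)$ depends on neither $n$ nor $m$. For every $\alpha>1/2$, identical goods or identical chores force a discrepancy of $\Omega(\sqrt m)$ items. At $\alpha=1/2$ itself we show that $o(\sqrt m)$ items suffice (Theorem~\ref{thm:median}), and we leave open whether a constant does.

For small quantiles we prove more. If $\alpha\leq 2^{-27}$, then all agents can be given their shares exactly, leaving $O(\alpha n)$ items, and fewer than $n$, unallocated (Theorem~\ref{thm:one}). The order $\alpha n$ is optimal. Handing out the leftovers gives an allocation that is $\alpha$-fair up to the removal of one item.

The results have a simple probabilistic reading. Suppose that a random allocation disappoints each agent with probability at most $49\%$. Then one allocation nearly satisfies all agents at once, however many they are. Guarantees that are based on envy do not imply this.

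\begin{example}
Half of the items are red and half are blue, and each of two agents values a bundle by the number of disjoint red--blue pairs in it. Giving the red items to one agent and the blue items to the other is envy-free, and both agents get value $0$. Theorem~\ref{thm:main} gives each of them value $m/4-O(\sqrt m)$.\hfill\qed
\end{example}

The crux of the proof is an auction. We sell the items one by one. An agent's {\em potential} is, roughly, her chance of being satisfied if the unsold items are assigned by coin tosses. Her {\em budget} is the Gaussian quantile of her potential, scaled by the standard deviation of her coin, and she bids the difference that the item makes to her budget. We show that selling to the highest bidder never decreases a positive total budget. This handles a bounded number of agents. It also turns a bounded team of agents, each of whom is disappointed almost half of the time, into a single agent who is rarely disappointed. We then merge arbitrarily many such teams using the result for small quantiles.

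\paragraph*{Related work}
Quantile guarantees for two agents appear in \cite{CEK14,MKT18}, and the latter work obtains them through a bidding game. For many agents, \cite{BFHN24} proves constant quantiles for additive, unit-demand, and matroid-rank goods, and $1/(2e)$ for all goods under the conjecture above. Jain, Mizgerd, and Ravichandran \cite{JMR26} improve the conditional bound to $1/e$. They also prove an unconditional bound for a {\em thinned} share, in which the random bundle is smaller by a constant factor. These proofs rely on monotonicity, and we do not thin the benchmark. For arbitrary valuations, envy-freeness up to one good and one chore is attainable when $n$ is a prime power or the valuations are identical \cite{DI26}.

Replacing a coin by an auction, with bids that are read off the values of the corresponding random-turn game, is due to Lazarus et al.\ \cite{LLPSU99} for a fair coin. Avni, Henzinger, and Ibsen-Jensen \cite{AHI18} simulate a biased coin in mean-payoff games, using bids that are proportional to differences of potentials and an invariant on the budgets. Our auction follows this pattern. Measuring budgets by Gaussian quantiles is taken from Borell's proof of the Ehrhard inequality \cite{Bor03} and from van Handel's game-theoretic proof \cite{vH18}, and Lemma~\ref{lem:auction} is a discrete counterpart of that inequality. Lemma~\ref{lem:thin} is a restricted form of hypercontractivity. It is close to the inequalities of Bobkov and Ledoux for functions with bounded gradient \cite{BL98} and of Nourdin, Peccati, and Yang for decreasing functions on the Poisson space \cite{NPY20}. We prove both lemmas in full.

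\section{Preliminaries}
We fix a set $M$ of $m$ items and $n\geq 2$ agents. Agent $i$ has a {\em valuation} $v_i:2^M\to\mathbb{R}$ and an {\em entitlement} $p_i>0$, where $\sum_i p_i=1$. An {\em allocation} is a partition $S_1,\ldots,S_n$ of $M$ into possibly empty bundles. We denote by $\mu_p$ the distribution of a bundle that contains each item independently with probability $p$. The distance between bundles is $d(S,T)=|S\triangle T|$. The standard normal distribution function is $\Phi$, and $\psi=\Phi^{-1}$.

\begin{definition} ({\bf Quantile share})
For $\alpha\in(0,1)$, the {\em $\alpha$-quantile share} of agent $i$ is the least $\tau_i$ such that $\mu_{p_i}(\{S: v_i(S)\leq\tau_i\})\geq\alpha$. An allocation is {\em $\alpha$-fair up to $c$ items} if for every $i$ there is a bundle $T_i$ with $d(S_i,T_i)\leq c$ and $v_i(T_i)\geq\tau_i$.
\end{definition}

For goods, the definition says that adding at most $c$ items brings the agent to her share. For chores, it says that removing at most $c$ items does.

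\paragraph{Demands}
It is convenient to treat agents and groups of agents alike.

\begin{definition} ({\bf Demand and risk})
A {\em demand} is a pair $\dem{p,\F}$ of an entitlement $p\in(0,1]$ and a family $\F\subseteq 2^M$ of acceptable bundles. Its {\em risk} is $1-\mu_p(\F)$.
\end{definition}

The demand of agent $i$ is $\dem{p_i,\{S:v_i(S)\geq\tau_i\}}$, and its risk is less than $\alpha$. We use three operations on families:
\begin{align*}
\F\ds\G&=\{A\cup B: A\in\F,\ B\in\G,\ A\cap B=\emptyset\},\\
\F^{+s}&=\{A\cup E: A\in\F,\ |E|\leq s\},\qquad\qquad \F^{[c]}=\{S: d(S,\F)\leq c\}.
\end{align*}
The operation $\ds$ is associative and commutative. Our goal is to show that $M\in\DS_i\F_i^{[c]}$. Note that if a demand $\dem{1,\F}$ has risk less than $1$, then $M\in\F$. For families $\F_1,\ldots,\F_k$, we have
\begin{equation}
\label{eq:incl}
\DS_i\F_i^{+s_i}\subseteq(\DS_i\F_i)^{+\sum_i s_i},\qquad
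(\DS_i\F_i)^{+k}\subseteq\DS_i\F_i^{[1]},\qquad
(\DS_i\F_i)^{[c]}\subseteq\DS_i\F_i^{[c]}.
\end{equation}
The first inclusion is immediate. For the second, put the extra items in different bundles. For the third, delete each missing item from the bundle that contains it, and put the extra items in the first bundle.

\paragraph{Random splits}
Let $p=p_1+\cdots+p_k\leq1$. Draw $X\sim\mu_p$, and place each of its items independently in $A_j$ with probability $p_j/p$. We call $A_1,\ldots,A_k$ a {\em random split} of $X$. Since $A_j\sim\mu_{p_j}$, we obtain the {\em union bound}: the risk of $\dem{p,\DS_j\F_j}$ is at most the sum of the risks of the demands $\dem{p_j,\F_j}$.

\section{Small Quantiles}
Under the union bound, risks add up as we merge demands. In this section we show that once the accumulated risk reaches a small constant, we can push it back down by setting aside a bounded number of items. Throughout, $\delta=2^{-20}$.

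For $h:2^M\to\mathbb{R}$, let $T_\theta h(X)$ be the expectation of $h(A)$, where $A$ keeps each item of $X$ independently with probability $\theta$.

\begin{lemma}
\label{lem:thin}
Let $0<\theta\leq1/4$ and $0<p\leq 1$. Suppose $h\geq0$ satisfies $h(S\cup\{e\})\leq2h(S)$ for all $S$ and $e$. Then, $\|T_\theta h\|_{L^4(\mu_p)}\leq\|h\|_{L^2(\mu_{\theta p})}$.
\end{lemma}
\begin{proof}
We use induction on $|M|$, the case $M=\emptyset$ being trivial. Fix $e\in M$, and define $h_0(S)=h(S)$ and $h_1(S)=h(S\cup\{e\})$ for $S\subseteq M\setminus\{e\}$. Both functions satisfy the hypothesis. Let $a$ and $b$ be their $L^2(\mu_{\theta p})$ norms, thus $b\leq2a$. We may assume $a>0$ and write $b=(1+x)a$ with $|x|\leq1$.

The function $T_\theta h$ is given by $T_\theta h_0$ on bundles without $e$, and by $(1-\theta)T_\theta h_0+\theta T_\theta h_1$ on bundles with $e$. By the induction hypothesis and the triangle inequality,
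\[
\|T_\theta h\|_4^4\leq a^4\big(1-p+p(1+\theta x)^4\big).
\]
Since $\theta\leq1/4$, we have $(1+\theta x)^4-1=4\theta x+\theta x^2(6\theta+4\theta^2x+\theta^3x^2)\leq2\theta(2x+x^2)$. Hence,
\[
\|T_\theta h\|_4^4\leq a^4\big(1+2\theta p(2x+x^2)\big)\leq a^4\big(1+\theta p(2x+x^2)\big)^2=\big((1-\theta p)a^2+\theta pb^2\big)^2=\|h\|_2^4.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:reduce}
Consider demands $\dem{p_j,\F_j}$, for $j$ in a disjoint union $L\cup H$, with total entitlement $p\leq1$. Suppose that $|L|\leq7$, that each demand in $L$ has entitlement at most $p/4$ and risk at most $\delta$, and that the risks in $H$ sum to at most $\delta/8$. Then, $\dem{p,(\DS_j\F_j)^{+63}}$ has risk at most $\delta/2$.
\end{lemma}
\begin{proof}
For $j\in L$, let $D_j(A)$ be the least $s$ with $A\in\F_j^{+s}$, or $\infty$ if there is none, and let $h_j(A)=\min\{1,2^{D_j(A)-10}\}$. Adding an item increases $D_j$ by at most $1$, so $h_j$ satisfies the hypothesis of Lemma~\ref{lem:thin}. We have $h_j=1$ outside $\F_j^{+9}$ and $h_j=2^{-10}$ on $\F_j$. The latter gives $\|h_j\|_{L^2(\mu_{p_j})}^2\leq2\delta$.

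Let $X\sim\mu_p$, let $(A_j)_j$ be a random split of $X$, and define
\[
u(X)=\sum_{j\in L}\E[h_j(A_j)\mid X]\qquad\text{and}\qquad u'(X)=\sum_{j\in H}\Pr[A_j\notin\F_j\mid X].
\]
Lemma~\ref{lem:thin} with $\theta=p_j/p$ gives $\|u\|_4\leq7\sqrt{2\delta}$. By Markov's inequality,
\[
\Pr[u\geq1/2]\leq2^4\cdot7^4\cdot4\delta^2=153664\,\delta^2\leq\delta/4\qquad\text{and}\qquad\Pr[u'\geq1/2]\leq\delta/4.
\]
If $u(X)+u'(X)<1$, then some split of $X$ has $A_j\in\F_j^{+9}$ for all $j\in L$ and $A_j\in\F_j$ for all $j\in H$. By~\eqref{eq:incl}, such an $X$ belongs to $(\DS_j\F_j)^{+63}$.
\end{proof}

We continue to merge an arbitrary number of demands.

\begin{lemma}
\label{lem:merge}
Consider demands $\dem{p_i,\F_i}$ with total entitlement $p\leq1$ and risks $\epsilon_i\leq2^{-27}$. There is an integer $t\leq2^{27}\sum_i\epsilon_i$ such that $\dem{p,(\DS_i\F_i)^{+t}}$ has risk at most $\delta$.
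\end{lemma}
\begin{proof}
For a nonempty set $G$ of indices, let $p_G=\sum_{i\in G}p_i$ and $\F_G=\DS_{i\in G}\F_i$. We define, by induction on $|G|$, an integer $k_G\geq0$ such that the risk $\rho_G$ of $\dem{p_G,\F_G^{+63k_G}}$ satisfies
\begin{equation}
\label{eq:account}
\rho_G\leq\delta\qquad\text{and}\qquad\rho_G+k_G\cdot\delta/2\leq\sum_{i\in G}\epsilon_i.
\end{equation}
Applied to the set of all indices, this proves the lemma, since $126/\delta\leq2^{27}$. For a singleton, take $k_G=0$.

Suppose $|G|\geq2$. We partition $G$ as follows. Each $i$ with $p_i>p_G/4$ forms a {\em heavy} part on its own, so there are at most three heavy parts. The other indices start as singleton {\em light} parts, and we unite two light parts as long as the union has entitlement at most $p_G/4$. In the end, any two light parts have total entitlement greater than $p_G/4$, so there are at most seven of them.

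All parts $G_j$ are proper subsets of $G$. Let $\rho=\sum_j\rho_{G_j}$ and $k=\sum_jk_{G_j}$, thus $\rho+k\delta/2\leq\sum_{i\in G}\epsilon_i$. We distinguish between two cases. If $\rho\leq\delta$, take $k_G=k$. The union bound and~\eqref{eq:incl} give $\rho_G\leq\rho$. If $\rho>\delta$, take $k_G=k+1$. The risks of the heavy parts sum to at most $3\cdot2^{-27}\leq\delta/8$, so Lemma~\ref{lem:reduce} and~\eqref{eq:incl} give $\rho_G\leq\delta/2\leq\rho-\delta/2$. In both cases~\eqref{eq:account} holds.
\end{proof}

\begin{theorem}
\label{thm:one}
Let $\alpha\leq2^{-27}$. For all valuations and entitlements, there are disjoint bundles that give every agent her $\alpha$-quantile share and leave fewer than $2^{27}\alpha n$ items unallocated. In particular, there is an allocation in which every agent reaches her share after removing at most one item.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:merge} to the agents' demands. The total entitlement is $1$, so $M\in(\DS_i\F_i)^{+t}$ with $t<2^{27}\alpha n\leq n$. For the second statement, give the unallocated items to different agents.
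\end{proof}

\begin{remark}{\bf The number of unallocated items.}
The order $\alpha n$ is optimal. Suppose that the entitlements are equal, that there are $k<\alpha n$ items, and that $v_i(S)=-|S|$. A random bundle is nonempty with probability at most $k/n<\alpha$. Thus, every share is $0$, and all $k$ items must stay unallocated. For goods, on the other hand, leftovers can be handed out at no loss. In that special case Theorem~\ref{thm:one} gives an exactly $2^{-27}$-fair allocation, without the conjecture that is used in \cite{BFHN24,JMR26}.
\end{remark}

\section{Quantiles Below the Median}
In this section we prove our main result. We first treat a bounded number of demands with comparable entitlements. We then develop two ways of merging demands, which reduce the general problem to that case.

\subsection{Warm up: an auction that matches the union bound}
Consider demands $\dem{p_i,\F_i}$ whose entitlements sum to $1$, and sell the items one by one. At any point, let $x_i$ be the probability that agent $i$ ends in $\F_i$ if she receives each unsold item independently with probability $p_i$. Let $x_i^1$ and $x_i^0$ be the values of this probability after she wins and loses the next item. She bids $b_i=x_i^1-x_i^0$, which may be negative, and a highest bidder takes the item. The new sum of probabilities is
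\[
\sum_ix_i^0+\max_ib_i\ \geq\ \sum_i(x_i^0+p_ib_i)\ =\ \sum_ix_i.
\]
In the end each $x_i$ is $0$ or $1$. Thus, if the risks sum to less than $1$, then all agents are satisfied. For two agents with equal entitlements, this is the argument of \cite{LLPSU99,MKT18}.

The weakness of this auction is that a disappointed agent lowers the sum by only $1$. We therefore replace $x_i$ by a multiple of $\psi(x_i)$, which is positive above $1/2$ and very negative near $0$. This introduces second-order terms. The identity $\psi''=\psi\cdot(\psi')^2$ makes them proportional to the very sum that we wish to keep positive. The allowance of $c$ items will make the higher-order terms negligible.

\subsection{The potential, budget, and bid of an agent}

\begin{lemma}
\label{lem:auction}
For every $R\geq2$ there is an integer $c=c(R)$ such that the following holds. Consider at least $2$ and at most $R$ demands $\dem{p_i,\F_i}$ with $\sum_ip_i=1$. Let $\sigma_i=\sqrt{p_i(1-p_i)}$, $\sigma=\max_i\sigma_i$, and $w_i=\sigma_i/\sigma$. Suppose that $w_i\geq1/R$ for all $i$, and that there are $z_i\in[-R,R]$ with
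\[
\mu_{p_i}(\F_i)\geq\Phi(z_i)\ \text{ for all } i\qquad\text{and}\qquad\sum_iw_iz_i\geq1/R.
\]
Then, $M\in\DS_i\F_i^{[c]}$.
\end{lemma}
\begin{proof}
Choose $Z>0$ so large that $\Phi(Z)\Phi(z)\geq\Phi\big(z-\frac1{2R^2}\big)$ for all $z\in[-R,R]$. Let $x_-=\Phi(-R^2Z)$ and $x_+=\Phi(Z)$. These numbers depend only on $R$. For an integer $c$ that we choose below, define
\[
f_i(S)=x_-+(x_+-x_-)\cdot\max\{0,\ 1-d(S,\F_i)/c\}.
\]
We sell the items in any fixed order. When agent $i$ holds $S$, her {\em potential} is $x_i=\E f_i(S\cup Y)$, where $Y$ contains each unsold item independently with probability $p_i$. Her {\em budget} is $B_i=w_i\psi(x_i)$. Let $x_i^1$ and $x_i^0$ be her potentials after winning and losing the next item. Her {\em bid} is
\[
b_i=w_i\big(\psi(x_i^1)-\psi(x_i^0)\big),
\]
and a highest bidder takes the item. We show that the auction maintains the following.

\smallskip
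\noindent{\bf Invariant:} $\sum_iB_i\geq\frac1{2R}$.
\smallskip

Initially, $x_i\geq x_+\cdot\mu_{p_i}(\F_i)\geq\Phi\big(z_i-\frac1{2R^2}\big)$, so $\sum_iB_i\geq\frac1R-\frac{R}{2R^2}=\frac1{2R}$.

\begin{claim}
If $c$ is large enough in terms of $R$ and the invariant holds, then selling an item does not decrease $\sum_iB_i$.
\end{claim}

Below, the constants in $O(\cdot)$ depend only on $R$. All potentials lie in $[x_-,x_+]$. On this interval $\psi$ and its first three derivatives are $O(1)$, and $\psi'\geq1$. Let $\Delta_i=x_i^1-x_i^0$. Changing one item changes $f_i$ by at most $1/c$, so $|\Delta_i|\leq1/c$. It follows that
\[
b_i=O(1/c),\qquad|\Delta_i|\leq R|b_i|,\qquad b_i^2=w_i^2\psi'(x_i)^2\Delta_i^2+O(|\Delta_i|^3).
\]
We have $x_i^1=x_i+(1-p_i)\Delta_i$ and $x_i^0=x_i-p_i\Delta_i$. Since $p_i(1-p_i)^3+(1-p_i)p_i^3\leq\sigma_i^2$, Taylor's theorem gives
\[
p_i\psi(x_i^1)+(1-p_i)\psi(x_i^0)=\psi(x_i)+\tfrac12\sigma_i^2\psi''(x_i)\Delta_i^2+O(\sigma_i^2|\Delta_i|^3).
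\]
We multiply by $w_i$ and use $\psi''=\psi\cdot(\psi')^2$ and $\sigma_i=\sigma w_i$ to obtain
\[
w_i\psi(x_i^0)+p_ib_i=B_i+\tfrac12\sigma^2B_ib_i^2+O(\sigma^2|b_i|^3).
\]
Let $b=\max_ib_i$. After the sale, the total budget is $\sum_iw_i\psi(x_i^0)+b$. Since $\sum_ip_i=1$, its increase is
\begin{equation}
\label{eq:gain}
\sum_ip_i(b-b_i)+\tfrac12\sigma^2\sum_iB_ib_i^2+O\Big(\sigma^2\sum_i|b_i|^3\Big).
\end{equation}
Let $g=\sum_i(b-b_i)$, which is a sum of non-negative terms. Since $p_i\geq\sigma_i^2\geq\sigma^2/R^2$, the first term of~\eqref{eq:gain} is at least $\sigma^2g/R^2$. Moreover, $b_i^2=b^2-(b-b_i)(b+b_i)=b^2+O(g/c)$, and hence $|b_i|^3=O((b^2+g)/c)$. Using $B_i=O(1)$ and the invariant, we see that~\eqref{eq:gain} is at least
\[
\sigma^2\left(\frac g{R^2}+\frac{b^2}{4R}-O\Big(\frac{g+b^2}c\Big)\right).
\]
This is non-negative when $c$ is large enough, which proves the claim.

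Let $(S_i)_i$ be the final bundles, thus $x_i=f_i(S_i)$. Suppose $d(S_i,\F_i)\geq c$ for some $i$. Then, $B_i=-w_iR^2Z\leq-RZ$. Each of the at most $R-1$ other budgets is at most $Z$. The total is negative, contrary to the invariant.
\end{proof}

\subsection{Forming teams}
The weights in Lemma~\ref{lem:auction} are standard deviations, so they add up favorably: $K$ similar agents together have about $\sqrt K$ times the weight of a single agent who stands for everyone else. We use this to reduce the risk.

\begin{lemma}
\label{lem:team}
For every $\eta\in(0,1/4]$ there are integers $K$ and $c_1$ such that the following holds. Consider demands $\dem{p_i,\F_i}$, for $1\leq i\leq K$, each of risk at most $1/2-\eta$. Suppose that all $p_i$ lie in an interval $(q/2,q]$ with $q\leq\frac1{2K}$, and let $p=\sum_ip_i$. Then, $\dem{p,\DS_i\F_i^{[c_1]}}$ has risk at most $2^{-27}$.
\end{lemma}
\begin{proof}
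Let $z=\psi(1/2+\eta)$ and $\zeta=-\psi(2^{-27})$, which are both positive. Choose $K$ with $z\sqrt{K/2}\geq\zeta+1$. Let $R=\max\{K+1,z,\zeta\}$, $c=c(R)$, and $c_1=2c$. Let $\T=\DS_i\F_i^{[2c]}$, and suppose towards contradiction that $\dem{p,\T}$ has risk greater than $2^{-27}$.

We add an adversary with demand $\dem{1-p,\F_0}$, where $\F_0=\{M\setminus X:X\notin\T\}$. Then, $\mu_{1-p}(\F_0)\geq\Phi(-\zeta)$. Since $p_i\leq p\leq1/2$, the weights of Lemma~\ref{lem:auction} satisfy $w_0=1$ and, for $i\geq 1$,
\[
w_i^2=\frac{p_i(1-p_i)}{p(1-p)}\geq\frac{p_i}p\geq\frac1{2K}.
\]
In particular, $w_i\geq1/R$. With $z_0=-\zeta$ and $z_i=z$ for $i\geq1$, we have $\sum_iw_iz_i\geq z\sqrt{K/2}-\zeta\geq1$. Lemma~\ref{lem:auction} thus gives a partition $S_0,\ldots,S_K$ of $M$ with $S_i\in\F_i^{[c]}$ for all $i$.

The set $M\setminus S_0$ belongs to $\DS_{i\geq1}\F_i^{[c]}$, and it is within distance $c$ of some $X\notin\T$. By~\eqref{eq:incl}, we have $X\in\T$, a contradiction.
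\end{proof}

\subsection{Absorbing small demands}
When entitlements vary widely, some agents cannot be put in teams. A much larger demand can absorb such an agent at almost no cost, since her random bundle is nearly independent of the rest of the split.

\begin{lemma}
\label{lem:absorb}
Suppose that $\dem{p,\F}$ has risk at most $1/2$, that $\dem{q,\G}$ has risk $\epsilon$, and that $p+q\leq2/3$. Then, $\dem{p+q,\F\ds\G}$ has risk at most $\epsilon+2\sqrt{p/q}$.
\end{lemma}
\begin{proof}
We use a standard fact. Suppose $Y$ and $Y'$ are random bundles such that the pairs of indicators $(1_{e\in Y},1_{e\in Y'})$ are independent and identically distributed over $e\in M$, with correlation coefficient $r$. Expanding in the biased Fourier bases \cite[Section~8.4]{OD14} gives $\mathrm{Cov}(f(Y),f'(Y'))=\sum_{S\neq\emptyset}r^{|S|}\widehat f(S)\widehat{f'}(S)$. By Cauchy--Schwarz, this is at most $|r|/4$ in absolute value when $f$ and $f'$ are $\{0,1\}$-valued.

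Let $X\sim\mu_{p+q}$, and let $A\sim\mu_p$ and $B\sim\mu_q$ be a random split of $X$. The correlation coefficients $r_1$ of $(A,X)$ and $r_2$ of $(A,B)$ satisfy
\[
r_1^2=\frac{p(1-p-q)}{(1-p)(p+q)}\leq\frac pq\qquad\text{and}\qquad r_2^2=\frac{pq}{(1-p)(1-q)}\leq3pq\leq\frac{4p}{3q}.
\]
Let $\epsilon'$ be the risk of $\dem{p+q,\F\ds\G}$. If $A\in\F$ and $X\notin\F\ds\G$, then $B\notin\G$. Therefore,
\[
\mu_p(\F)\,\epsilon'-\frac{|r_1|}4\ \leq\ \Pr[A\in\F,\ X\notin\F\ds\G]\ \leq\ \Pr[A\in\F,\ B\notin\G]\ \leq\ \mu_p(\F)\,\epsilon+\frac{|r_2|}4.
\]
Since $\mu_p(\F)\geq1/2$, we obtain $\epsilon'\leq\epsilon+(|r_1|+|r_2|)/2\leq\epsilon+2\sqrt{p/q}$.
\end{proof}

\subsection{Putting it all together}

\begin{theorem}
\label{thm:main}
For every $\eta>0$ there is an integer $c$ such that any demands $\dem{p_i,\F_i}$ with $\sum_ip_i=1$ and risks at most $1/2-\eta$ satisfy $M\in\DS_i\F_i^{[c]}$. Consequently, for every $\alpha<1/2$ there is an integer $c(\alpha)$ such that every instance, with any number of agents, any entitlements, and any valuations, has an allocation that is $\alpha$-fair up to $c(\alpha)$ items.
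\end{theorem}
\begin{proof}
The second statement follows from the first with $\eta=1/2-\alpha$. For the first, we may assume $\eta\leq1/4$. Let $K$ and $c_1$ be as in Lemma~\ref{lem:team}. We shorten the list of demands twice and then run the auction.

\begin{claim}
The agents can be partitioned into groups $G$ such that each demand $\dem{\sum_{i\in G}p_i,\ \DS_{i\in G}\F_i^{[c_1+1]}}$ has risk at most $1/2-\eta$, and every interval $(x/2,x]$ contains the entitlements of at most $8K$ groups.
\end{claim}

For $j\geq0$, class $j$ consists of the agents with entitlement in $(2^{-j-1},2^{-j}]$. In each class with $2^{-j}\leq\frac1{2K}$, we form as many disjoint teams of $K$ agents as possible. Fewer than $K$ agents remain in such a class. Any other class has fewer than $2^{j+1}<4K$ agents to begin with. Each agent who is not in a team forms a group on her own.

If there are teams, then all their members form one more group. By Lemma~\ref{lem:team}, each team has a demand of risk at most $2^{-27}$. Lemma~\ref{lem:merge} merges these into a demand of risk at most $\delta\leq1/2-\eta$, with $t$ at most the number of teams. By~\eqref{eq:incl}, the family of the merged demand is contained in the product of the families $\F_i^{[c_1+1]}$ of the members. Finally, each interval $(2^{-j-1},2^{-j}]$ contains the entitlements of at most $4K$ groups, and $(x/2,x]$ meets at most two such intervals. This proves the claim.

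If there is only one group, then its entitlement is $1$ and we are done. Otherwise, let $q_1\geq q_2\geq\cdots$ be the entitlements of the groups, thus $q_2\leq1/2$. Let $\lambda=(\eta/(120K))^2$, and call group $j$ {\em small} if $q_j\leq\lambda q_2$. Groups $1$ and $2$ are not small.

\begin{claim}
Merging all small groups into group $2$ gives a demand with entitlement at most $4q_2/3$ and risk at most $1/2-\eta/2$.
\end{claim}

By the previous claim,
\[
\sum_{j\text{ small}}\sqrt{q_j/q_2}\ \leq\ 8K\sqrt\lambda\sum_{k\geq0}2^{-k/2}\ \leq\ 30K\sqrt\lambda\ =\ \eta/4.
\]
In particular, the small groups have total entitlement at most $(\eta/4)^2q_2\leq q_2/3$. We merge them into group $2$ one at a time. Its entitlement stays between $q_2$ and $4q_2/3\leq2/3$, so Lemma~\ref{lem:absorb} applies in each step. The total increase in risk is at most $\eta/2$, which proves the claim.

At least two and at most $\ell=1+8K\lceil\log_2(1/\lambda)\rceil$ groups remain, each with risk at most $1/2-\eta/2$. We check that their standard deviations are comparable. A remaining group other than group $1$ has entitlement $q$ with $\lambda q_2\leq q\leq4q_2/3\leq2/3$. Thus,
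\[
\lambda q_2/3\ \leq\ q(1-q)\ \leq\ 4q_2/3.
\]
Every remaining entitlement is at most $4q_1/3$, so $q_1\geq3/(4\ell)$. Also, $q_2\leq1-q_1\leq4\ell q_2/3$. Thus,
\[
3q_2/(4\ell)\ \leq\ q_1(1-q_1)\ \leq\ 4\ell q_2/3.
\]
Hence the weights $w_j$ of Lemma~\ref{lem:auction} are bounded below by a positive constant that depends only on $\eta$. Take $z_j=\psi(1/2+\eta/2)>0$ for all $j$. The largest weight is $1$, so $\sum_jw_jz_j\geq\psi(1/2+\eta/2)$. The hypotheses of Lemma~\ref{lem:auction} therefore hold for some $R$ that depends only on $\eta$.

Let $c_2=c(R)$. The lemma partitions $M$ among the remaining groups so that each group $G$ receives a bundle within distance $c_2$ of $\DS_{i\in G}\F_i^{[c_1+1]}$. By~\eqref{eq:incl}, we conclude that $M\in\DS_i\F_i^{[c_1+1+c_2]}$.
\end{proof}

\begin{remark}{\bf Bounded marginal values.}
Suppose that adding an item changes any value by at most $1$. Then Theorem~\ref{thm:main} gives every agent her $\alpha$-quantile share up to an additive $c(\alpha)$. Suppose further that each agent's value for her random bundle falls in any given interval of length $c(\alpha)$ with probability at most $\epsilon<\alpha$. Then the same allocation is exactly $(\alpha-\epsilon)$-fair.
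\end{remark}

\begin{remark}{\bf Scheduling without the union bound.}
Consider $n$ machines, each with an arbitrary downward-closed family of feasible sets of jobs. Suppose that sending each job independently to machine $i$ with probability $p_i$ overloads each machine with probability at most $1/2-\eta$. By Theorem~\ref{thm:main}, all but $O_\eta(n)$ jobs can be scheduled feasibly, however many jobs there are.
\end{remark}

\subsection{At and above the median}
We show that the threshold in Theorem~\ref{thm:main} is optimal, and we bound the loss at the threshold itself.

\begin{theorem}
\label{thm:median}
\begin{enumerate}
\item For every $\alpha>1/2$ and $n\geq2$, there are instances with equal entitlements and $m\to\infty$ identical goods in which no allocation is $\alpha$-fair up to $o(\sqrt m)$ items. The same holds for identical chores.
\item For every $\beta>0$, every instance has an allocation that is $1/2$-fair up to $\beta\sqrt m+O_\beta(1)$ items.
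\end{enumerate}
\end{theorem}
\begin{proof}
For the first statement, let $v_i(S)=|S|$. By the central limit theorem, the share is $m/n+(\psi(\alpha)+o(1))\sqrt{m(n-1)}/n$, where $\psi(\alpha)>0$. Some agent receives at most $m/n$ items. For chores, take $v_i(S)=-|S|$ and consider an agent who receives at least $m/n$ items.

For the second statement, let $s=\max\{2,\lceil\beta\sqrt m\rceil\}$, and consider a family $\F$ with $\mu_p(\F)\geq1/2$. Write $\mu_p(\F^{[s]})=1/2+\eta$. We claim that $\eta\geq\min\{1/4,\beta^2/8\}$. Suppose $\eta\leq1/4$, and let $f(S)=\max\{0,1-d(S,\F)/s\}$. Then, $\mathrm{Var}(f)\geq\Pr[f=1]\Pr[f=0]\geq1/8$.

The family $\G=\{S:0<f(S)<1\}$ has measure at most $\eta$. For $S\subseteq M\setminus\{e\}$, the difference $f(S\cup\{e\})-f(S)$ is at most $1/s$ in absolute value, and it vanishes unless one of the two bundles is in $\G$. When $S$ is drawn from $\mu_p$ on $M\setminus\{e\}$, the probability of the latter event is at most $\mu_p(\G)/(p(1-p))$. The Efron--Stein inequality now gives
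\[
\frac18\ \leq\ \mathrm{Var}(f)\ \leq\ \sum_{e\in M}p(1-p)\,\E\big[(f(S\cup\{e\})-f(S))^2\big]\ \leq\ \frac{m\eta}{s^2}\ \leq\ \frac\eta{\beta^2}.
\]
This proves the claim, and we apply Theorem~\ref{thm:main} to the demands $\dem{p_i,\F_i^{[s]}}$.
\end{proof}

\section{Discussion}
We studied quantile shares without assumptions on the valuations or the entitlements. For exact fairness, goods and chores behave very differently, with barriers at $1/e$ and at $1/n$. Up to a bounded number of items, goods, chores, and arbitrary valuations all have the same threshold, namely the median.

Our constants are poor, and we made no attempt to optimize them. We know of no instance that needs more than one item per agent for any $\alpha\leq1/2$. We leave open whether $c(\alpha)$ stays bounded as $\alpha$ tends to $1/2$. The quantile $2^{-27}$ in Theorem~\ref{thm:one} is surely far from the truth as well.

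Finally, our results concern existence. Running the auction requires the distance from a bundle to the family that an agent or a group accepts. We leave open whether the same guarantees can be obtained with polynomially many value queries.

\end{document}
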